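\documentclass[a4paper,fontsize=11pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\title{Perfect metals with sixteen channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
We show that one-dimensional perfect metals exist with $16$ channels, both for fermions and for bosons. The examples of Plamadeala, Mulligan and Nayak require $23$ and $24$ channels respectively. Our proof turns a construction of Quebbemann into a family of Narain lattices of minimum at least $3\sqrt2$. Together with a gluing argument this yields fermionic perfect metals for every number $N\ge16$ of channels, with the possible exceptions $17$ and $19$.
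\end{abstract}

\section{Introduction}

This paper deals with a question on integral quadratic forms which comes from the theory of interacting quantum wires. We first state it in terms of matrices.

Let $N$ be a positive integer and let
\begin{equation}\label{K}
K=\begin{pmatrix}1_N&0\\0&-1_N\end{pmatrix}\qquad\text{or}\qquad K=\begin{pmatrix}0&1_N\\1_N&0\end{pmatrix}.
\end{equation}
These matrices describe a wire with $N$ channels of fermions and of bosons respectively. The Luttinger liquid fixed points of the wire give rise to the positive definite symmetric matrices $G\in\RR^{2N\times2N}$ with $GKG=K$. Every $x\in\ZZ^{2N}$ labels a vertex operator of scaling dimension $\frac12x^\mathrm{t}Gx$ and spin $\frac12x^\mathrm{t}Kx$. The operators of integral spin are the admissible perturbations, and such a perturbation is irrelevant if its dimension exceeds $2$. One speaks of a \emph{perfect metal} if all of them are irrelevant, that is, if
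\begin{equation}\label{metal}
x^\mathrm{t}Gx>4\qquad\text{for all }x\in\ZZ^{2N}\setminus\{0\}\text{ with }x^\mathrm{t}Kx\equiv0\pmod2.
\end{equation}

Plamadeala, Mulligan and Nayak~\cite{PMN} discovered that perfect metals exist. Starting from positive definite unimodular lattices without roots, they found fermionic examples for $N=23$, $N=24$ and $N\ge26$, and bosonic examples for $N=8k$ with $k\ge3$. Since there is no such lattice of positive rank less than $23$, their approach stops at this point. Murthy and Nayak~\cite{MN} later showed that two channels are enough to make all perturbations of bounded order irrelevant, whereas \eqref{metal} is excluded for small $N$ by sphere packing bounds. To our knowledge, it has remained open whether a perfect metal can have fewer than $23$ channels.

We answer this question by showing that $16$ channels suffice in both cases. In the next section we pass from matrices to lattices and recall the lower bounds $N\ge11$ for fermions and $N\ge13$ for bosons. We also explain how a unimodular form over $\ZZ[\sqrt2]$ supplies $K$ and $G$ at the same time. The advantage is that the norms lie in an arithmetic progression, so that a crude estimate can be rounded up. In the third section we carry out Quebbemann's construction~\cite{Quebbemann} of a dense $32$-dimensional lattice over this ring. The main theorem is deduced in the fourth section. Finally, we extend the method of \cite{PMN} to lattices which are not unimodular. This provides further values of $N$, among them the missing fermionic case $N=25$.

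We do not determine the least possible number of channels. For bosons, however, any improvement on $16$ would produce a sphere packing in dimension $26$, $28$ or $30$ which is denser than all those listed in \cite{SPLAG}. The proof of the main theorem is elementary and needs no computer calculations.

\section{Narain lattices}

For lattices we use the terminology of \cite{SPLAG}. The \emph{norm} of a vector $x$ in a Euclidean space is $(x,x)$. We write $L^*$ for the dual of a lattice $L$, and $\min L$ for the least norm of a non-zero vector of $L$.

By a \emph{Narain lattice with $N$ channels} we mean a lattice $L$ of full rank in a Euclidean space of dimension $2N$, together with an orthogonal map $J$ of trace $0$ such that $J^2=1$ and $JL=L^*$. Then
\[x\circ y:=(x,Jy)\]
is a symmetric unimodular form on $L$ of signature $(N,N)$. We call $L$ \emph{even} if $x\circ x$ is even for all $x\in L$, and \emph{odd} otherwise. (The name Narain lattice is often reserved for the even case.) The sublattice
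\[L_0:=\{x\in L:x\circ x\equiv0\pmod2\}\]
has index at most $2$ in $L$. We say that $L$ is \emph{absolutely stable} if $\min L_0>4$.

An indefinite unimodular form is determined by its signature and its parity (see \cite[Chapter~V]{Serre}). Hence $L$ has a basis for which the Gram matrix $K$ of $\circ$ is the first matrix in \eqref{K} if $L$ is odd, and the second if $L$ is even. Let $G$ be the Gram matrix of $(\cdot,\cdot)$ for the same basis. Then $J$ has matrix $G^{-1}K$, and $J^2=1$ is equivalent to $GKG=K$. Conversely, every positive definite solution $G$ of this equation defines a Narain lattice. Thus the odd and the even absolutely stable Narain lattices are precisely the fermionic and the bosonic perfect metals.

The following obstruction is the sphere packing argument of \cite{MN}.

\begin{Prop}\label{lower}
Let $L$ be an absolutely stable Narain lattice with $N$ channels. Then $N\ge11$. If $L$ is even, then $N\ge13$.
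\end{Prop}
\begin{proof}
Since $L$ is isometric to $L^*$, it has covolume $1$. The center density of $L_0$ is therefore
\[\frac{1}{|L:L_0|}\Bigl(\frac{\min L_0}{4}\Bigr)^N>\frac{1}{|L:L_0|}.\]
By \cite[Table~3]{CohnElkies}, the center density of a packing is less than $0.3$ in the even dimensions up to $20$, and less than $0.52$ in dimension $22$. By \cite{CohnKumar}, a lattice of dimension $24$ has center density at most $1$. Both claims follow.
\end{proof}

The same proof shows that an even example with $13\le N\le15$ would have center density greater than $1$. No packing of dimension $26$, $28$ or $30$ in the tables of \cite{SPLAG} is as dense as that.

From now on let $R:=\ZZ[\sqrt2]$. Let $X$ be a free $R$-module of finite rank with a symmetric bilinear form $b\colon X\times X\to R$. We call $b$ \emph{unimodular} if it induces an isomorphism $X\to\operatorname{Hom}_R(X,R)$, and \emph{totally positive} if it is positive definite under both embeddings $R\to\RR$. We always write
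\[b(x,y)=b_0(x,y)+b_1(x,y)\sqrt2\]
with symmetric $\ZZ$-valued forms $b_0$ and $b_1$.

\begin{Lem}\label{ring}
Let $b$ be a totally positive unimodular form on a free $R$-module $X$ of rank $N$. Let $\pi$ be an $R$-linear isometry of $(X,b)$ with $\pi^2=1$. Then $X$ is a Narain lattice with $N$ channels such that
\[(x,y)=\frac{b_0(x,y)}{\sqrt2},\qquad x\circ y=b_1(x,\pi y)\qquad(x,y\in X).\]
\end{Lem}
\begin{proof}
The form $b_0$ is the mean of $b$ and its Galois conjugate, so it is positive definite on $X\otimes_\ZZ\RR$. Let $\vartheta$ be the $\ZZ$-linear endomorphism of $X$ given by multiplication with $\sqrt2\in R$. Let $J$ be the real multiple $2^{-1/2}\vartheta\pi$ of $\vartheta\pi$. Since $\vartheta$ and $\pi$ commute, we have $J^2=1$. From $b(x,\vartheta y)=\sqrt2\,b(x,y)$ we get $b_0(x,\vartheta y)=2b_1(x,y)$. Consequently,
\[(x,Jy)=\tfrac12b_0(x,\vartheta\pi y)=b_1(x,\pi y).\]
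This expression is symmetric in $x$ and $y$. Hence $J$ is self-adjoint and therefore orthogonal. The eigenvalues of $\pi$ are $\pm1$, so its trace over $R$ is a rational integer $a$. It follows that the trace of $\vartheta\pi$ over $\ZZ$ is $a\sqrt2-a\sqrt2=0$.

Taking the coefficient of $\sqrt2$ defines a bijection $\operatorname{Hom}_R(X,R)\to\operatorname{Hom}_\ZZ(X,\ZZ)$, as one checks at once for $X=R$. Thus $b_1$ is unimodular over $\ZZ$, and so is $\circ$. This means that $JL=L^*$.
\end{proof}

That a classical dense lattice may carry a Narain structure after an irrational rescaling was observed by Afkhami-Jeddi, Cohn, Hartman and Tajdini~\cite{ACHT} for the Coxeter--Todd and Barnes--Wall lattices. The resulting minima $4/\sqrt3$ and $2\sqrt2$ are too small for our purpose.

\section{A construction of Quebbemann}

In \cite{Quebbemann}, Quebbemann obtained a $32$-dimensional lattice of minimum $6$ and determinant $2^{16}$ from a Reed--Solomon code over $\FF_9$ and its dual (see also \cite[Section~8.4]{SPLAG}). The idea of the construction below and of the estimate for its minimum is his. We need a version which is defined over $R$, works for all lengths $k\ge8$ and comes with an involution. Therefore we give full details.

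Since $2$ is not a square modulo $3$, the ring $F:=R/3R$ is a field with nine elements. For a linear code $C\le F^k$ let $d(C)$ be the minimum weight, and let $C^\perp$ be the dual code with respect to the standard bilinear form.

\begin{Lem}\label{code}
For every $k\ge8$ there exists a code $C\le F^k$ with $d(C)\ge7$ and $d(C^\perp)\ge3$. If $k$ is even, then $C$ can be chosen invariant under a fixed-point-free involution of the coordinates.
\end{Lem}
\begin{proof}
By adding direct summands of length $8$ we reduce to the case $8\le k\le15$. For a subset $P\subseteq F^2$ of size $k$, let $C\le F^P$ consist of the restrictions to $P$ of the affine functions $F^2\to F$. The values of an affine function at two distinct points can be prescribed freely. Hence $d(C^\perp)\ge3$.

For $k=8$ we take $P:=F^\times\times\{0\}$. A non-zero word of $C$ has at most one zero, so $d(C)\ge7$.

For $k\ge9$ we identify $F^2$ with $\FF_{81}$ and consider the field norm $\nu\colon\FF_{81}\to F$. Every fiber $\nu^{-1}(a)$ with $a\ne0$ has ten elements and is closed under negation. It meets every affine line in at most two points, because $\nu(y+\tau z)$ is a polynomial of degree $2$ in $\tau\in F$ whenever $z\ne0$. We choose $P$ inside one such fiber if $k\le10$, and inside the union of two of them if $k\ge11$. Then $d(C)\ge k-2\ge7$ in the first case and $d(C)\ge k-4\ge7$ in the second.

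If $k$ is even, we can arrange that $P=-P$. Since $0\notin P$, negation is a fixed-point-free involution of $P$, and it preserves $C$.
\end{proof}

Let $\Lambda:=Re_1\oplus Re_2$, and let $\beta$ be the form on $\Lambda$ with Gram matrix
\[\begin{pmatrix}2+\sqrt2&1\\1&2-\sqrt2\end{pmatrix}.\]
The diagonal entries are totally positive and the determinant is $1$. Thus $\beta$ is totally positive and unimodular. Moreover, $\beta(x,x)\in\sqrt2R$ for all $x\in\Lambda$. This shows that
\begin{equation}\label{two}
\beta_0(x,x)\in\{2,4,6,\ldots\}\qquad\text{for all }x\in\Lambda\setminus\{0\}.
\end{equation}
The vectors $u:=e_1+e_2$ and $v:=\sqrt2e_1+e_2$ form another $R$-basis of $\Lambda$, and
\begin{equation}\label{iso}
\beta(u,u)=6,\qquad\beta(v,v)=6+3\sqrt2.
\end{equation}
We denote the form on the orthogonal sum $\Lambda^k$ by $\beta$ as well. The image of $x\in\Lambda^k$ modulo $3$ can be written uniquely as $c(x)u+c'(x)v$ with $c(x),c'(x)\in F^k$.

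\begin{Prop}\label{lattice}
Let $C\le F^k$ be a code with $d(C)\ge7$ and $d(C^\perp)\ge3$. Let
\[X:=\{x\in\Lambda^k:c(x)\in C,\ c'(x)\in C^\perp\}.\]
Then $X$ is a free $R$-module of rank $2k$, and $b:=\frac13\beta$ is a totally positive unimodular form on $X$. Moreover, $b_0(x,x)\ge6$ for all $x\in X\setminus\{0\}$.
\end{Prop}
\begin{proof}
Since $R$ is a principal ideal domain and $3\Lambda^k\subseteq X\subseteq\Lambda^k$, the module $X$ is free of rank $2k$. The form $\beta$ induces a non-degenerate form on the $F$-space $\Lambda^k/3\Lambda^k$ of dimension $2k$. By \eqref{iso}, the subspace $X/3\Lambda^k=Cu\oplus C^\perp v$ is totally isotropic. It has dimension $k$ and thus coincides with its orthogonal complement. In particular, $b$ takes values in $R$.

Suppose that $y\in X\otimes\QQ$ satisfies $b(y,X)\subseteq R$. Then $\beta(y,\Lambda^k)=b(y,3\Lambda^k)\subseteq R$, so $y\in\Lambda^k$. The image of $y$ modulo $3$ is orthogonal to $X/3\Lambda^k$, and we conclude that $y\in X$. Hence $b$ is unimodular. It is totally positive because $\beta$ is.

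Now let $x=(x_1,\ldots,x_k)\in X\setminus\{0\}$. The number
\[\beta_0(x,x)=\sum_{i=1}^k\beta_0(x_i,x_i)=3b_0(x,x)\]
is even by \eqref{two}, and hence divisible by $6$. We have to show that it is at least $18$.

\textbf{Case 1:} $c(x)\ne0$.\\
At least seven of the $x_i$ are non-zero. By \eqref{two} we get $\beta_0(x,x)\ge14$, and divisibility by $6$ gives $\beta_0(x,x)\ge18$.

\textbf{Case 2:} $c(x)=0$ and $c'(x)\ne0$.\\
At least three of the $x_i$ are non-zero. Each of them is congruent to a multiple of $v$ modulo $3$, so $\beta(x_i,x_i)\in3R$ by \eqref{iso}. In view of \eqref{two}, each of them contributes at least $6$ to the sum.

\textbf{Case 3:} $c(x)=c'(x)=0$.\\
Here $x\in3\Lambda^k$, and \eqref{two} yields $\beta_0(x,x)\ge9\cdot2$.
\end{proof}

\section{Sixteen channels}

It remains to choose the involution $\pi$ in Lemma~\ref{ring}. This choice controls the parity, but has no effect on the minimum.

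\begin{Thm}\label{main}
For every even $N\ge16$ there exists an odd Narain lattice $L$ with $N$ channels and $\min L\ge3\sqrt2$. If $N$ is divisible by $4$, there also exists an even one. In particular, there are fermionic and bosonic perfect metals with $16$ channels.
\end{Thm}
\begin{proof}
Let $k:=N/2$. We choose $C$ as in Lemma~\ref{code} and define $(X,b)$ as in Proposition~\ref{lattice}. By Lemma~\ref{ring}, every $R$-linear isometry $\pi$ of $X$ with $\pi^2=1$ turns $X$ into a Narain lattice $L$ with $N$ channels, and
\[\min L\ge\frac{6}{\sqrt2}=3\sqrt2>4.\]

First let $\pi=1$. The vector $x:=(3e_1,0,\ldots,0)\in X$ satisfies $b(x,x)=6+3\sqrt2$. Hence $x\circ x=3$, and $L$ is odd.

Now suppose that $k$ is even. Let $i\mapsto i'$ be a fixed-point-free involution of the coordinates which preserves $C$. Then it preserves $C^\perp$ too. Therefore $\pi(x_1,\ldots,x_k):=(x_{1'},\ldots,x_{k'})$ is an $R$-linear isometry of $X$ of order $2$. For $x\in X$ we obtain
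\[3(x\circ x)=\sum_{i=1}^k\beta_1(x_i,x_{i'})=2\sum_{i<i'}\beta_1(x_i,x_{i'}).\]
Since $x\circ x$ is an integer, it must be even. Thus $L$ is even.
\end{proof}

For $N=16$ the lattice is quite explicit. It consists of the families $(x_\tau)_{\tau\in F^\times}$ in $\Lambda$ such that
\[x_\tau\equiv(a_0+a_1\tau)u+\gamma_\tau v\pmod{3\Lambda},\qquad\sum_\tau\gamma_\tau=\sum_\tau\tau\gamma_\tau=0\]
for some $a_0,a_1,\gamma_\tau\in F$. In the bosonic case $\pi$ interchanges $x_\tau$ and $x_{-\tau}$.

We note that Theorem~\ref{main} gives more than \eqref{metal}. Every non-trivial vertex operator, including those of half-integral spin, has scaling dimension at least $3/\sqrt2>2.12$.

\section{Other numbers of channels}

The examples in \cite{PMN} start from $M\oplus M$ with $J(x,y)=(x,-y)$, where $M$ is unimodular of minimum at least $3$. With the usual gluing along $M^*/M$, unimodularity can be replaced by a condition on the dual lattice.

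\begin{Lem}\label{glue}
Let $M$ be a positive definite integral lattice of rank $N$ with $\min M^*>2$. Then there exists an absolutely stable Narain lattice with $N$ channels which has the same parity as $M$.
\end{Lem}
\begin{proof}
Let $L:=\{(x,y)\in M^*\oplus M^*:x-y\in M\}$ and $J(x,y):=(x,-y)$. To avoid confusion with pairs, we write $x\cdot y$ for the inner product on $M\otimes\RR$. We have
\[(x,y)\circ(x',y')=(x-y)\cdot x'+y\cdot(x'-y')\in\ZZ\]
on $L$, so $JL\subseteq L^*$. Since $M\oplus M$ has index $\det M$ in $L$, the covolume of $L$ is $1$ and $JL=L^*$. The identity
\[x\cdot x-y\cdot y=(x-y)\cdot(x-y)+2(x-y)\cdot y\]
shows that $L$ and $M$ have the same parity.

Choose $t>0$ such that $e^{-2t}\min M^*>2$, and put
\[g(x,y):=(x\cosh t+y\sinh t,\ x\sinh t+y\cosh t).\]
The map $g$ preserves $\circ$. Hence $(gL,J)$ is a Narain lattice of the same parity as $L$. The norm of $g(x,y)$ equals
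\[(x\cdot x+y\cdot y)\cosh2t+2(x\cdot y)\sinh2t\ge e^{-2t}(x\cdot x+y\cdot y).\]
Let $(x,y)\in L_0\setminus\{0\}$. If $x$ and $y$ are both non-zero, then this norm exceeds $4$ by the choice of $t$. If $y=0$, then $x\cdot x$ is an even integer greater than $2$, and the norm is at least $4\cosh2t>4$. The case $x=0$ is symmetric.
\end{proof}

\begin{Lem}\label{section}
Let $U$ be a positive definite unimodular lattice with $m:=\min U\ge3$. Let $S$ be a sublattice of $U$ such that every coset in $S^*/S$ contains a vector of norm less than $m-2$. Then $M:=U\cap S^\perp$ satisfies $\min M^*>2$. If $M$ is even, then there exists $w\in S$ with $(w,w)\equiv\operatorname{rank}U\pmod8$.
\end{Lem}
\begin{proof}
The sublattice $M$ is primitive and $U$ is unimodular, so $M^*$ is the orthogonal projection of $U$ to $S^\perp$. Let $y\in M^*\setminus\{0\}$, and choose $z\in S^*$ with $y+z\in U$. After changing $z$ by an element of $S$, we may assume that $(z,z)<m-2$. Then $(y,y)\ge m-(z,z)>2$.

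The hypothesis also shows that no non-trivial coset in $S^*/S$ lies in $U$. Hence $S$ is primitive, and projection identifies $U/M$ with $S^*$. If $M$ is even, then the homomorphism $U\to\ZZ/2\ZZ$, $x\mapsto(x,x)$ factors through $S^*$. So there exists $w\in S$ with $(x,x)\equiv(x,w)\pmod2$ for all $x\in U$. The norm of such a characteristic vector is congruent to the rank of $U$ modulo $8$ (see \cite[Chapter~V]{Serre}).
\end{proof}

We combine these lemmas with Theorem~\ref{main}. In both of the following proofs we use that the orthogonal sum of an absolutely stable Narain lattice and a Narain lattice of minimum greater than $4$ is absolutely stable.

\begin{Thm}\label{fermions}
A fermionic perfect metal with $N$ channels exists for every $N\ge16$ with $N\notin\{17,19\}$.
\end{Thm}
\begin{proof}
Theorem~\ref{main} covers the even values of $N$. It also reduces the odd values $N\ge37$ to the case $N=21$. Unimodular lattices of minimum at least $3$ exist in rank $23$ and in every rank from $26$ to $35$, and in the ranks $23$ and $26$ their minimum is exactly $3$ (see \cite{CSoptimal}). A unimodular lattice of odd rank is odd. Hence Lemma~\ref{glue} settles $N\in\{23,27,29,31,33,35\}$, as in \cite{PMN}. Two cases remain.

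\textbf{Case 1:} $N=25$.\\
Let $U$ be unimodular of rank $26$ and minimum $3$, and let $S$ be spanned by a vector of norm $3$. The cosets in $S^*/S$ have representatives of norm at most $\frac13$. The norms in $S$ are congruent to $0$, $3$ or $4$ modulo $8$, while $26\equiv2\pmod8$. By Lemma~\ref{section}, $U\cap S^\perp$ is an odd lattice to which Lemma~\ref{glue} applies.

\textbf{Case 2:} $N=21$.\\
Let $U$ be the shorter Leech lattice. It is unimodular of rank $23$ and minimum $3$, and it has $4600$ minimal vectors (see \cite{SPLAG}). Two non-proportional minimal vectors have inner product $0$ or $\pm1$. There are at most $\binom{24}{2}=276$ equiangular lines in $\RR^{23}$, so two of the minimal vectors are orthogonal. Let $S$ be their span. The cosets in $S^*/S$ have representatives of norm at most $\frac23$. Thus $M:=U\cap S^\perp$ satisfies $\min M^*>2$.

Suppose that $M$ is even. The proof of Lemma~\ref{section} gives a characteristic vector $w\in S$ of $U$, which we may reduce modulo $2S$. Then $(w,w)\in\{0,3,6\}$, whereas $23\equiv7\pmod8$. Hence $M$ is odd, and Lemma~\ref{glue} completes the proof.
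\end{proof}

\begin{Thm}\label{bosons}
A bosonic perfect metal with $N$ channels exists for $N\in\{16,20,21,22,23,24,28,32\}$ and for every $N\ge36$.
\end{Thm}
\begin{proof}
By Theorem~\ref{main} and by taking orthogonal sums, it suffices to treat $N\in\{21,22,23\}$. Let $U$ be the Leech lattice, so that $\min U=4$. By Lemmas~\ref{glue} and \ref{section}, we only need sublattices $S\le U$ of rank $1$, $2$ and $3$ whose squared covering radius is less than $2$.

We use the standard coordinates of $U$ (see \cite[Section~4.11]{SPLAG}) and write $1_A$ for the indicator vector of a set $A$ of coordinates. Let $A$ and $B$ be octads of the Golay code with $|A\cap B|=2$. The vectors
\[v_1:=\frac{4}{\sqrt8}1_{A\cap B},\qquad v_2:=\frac{2}{\sqrt8}1_A,\qquad v_3:=\frac{2}{\sqrt8}1_B\]
belong to $U$ and have Gram matrix
\[\begin{pmatrix}4&2&2\\2&4&1\\2&1&4\end{pmatrix}.\]
The squared covering radii of $\ZZ v_1$ and of the hexagonal lattice $\ZZ v_1+\ZZ v_2$ are $1$ and $\frac43$ respectively.

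Now let $S:=\ZZ v_1+\ZZ v_2+\ZZ v_3$. The vectors
\[w_1:=v_2,\qquad w_2:=-v_3,\qquad w_3:=v_3-v_1,\qquad w_4:=v_1-v_2\]
have norm $4$ and sum $0$, and their mutual inner products are $-1$ or $-2$. The first three form a basis of $S$. Let $z\in S\otimes\RR$. After translating $z$ by an element of $S$ and reordering this basis, we have $z=\xi_1w_1+\xi_2w_2+\xi_3w_3$ with $1\ge\xi_1\ge\xi_2\ge\xi_3\ge0$. Thus $z=\sum\lambda_ip_i$ is a convex combination of
\[p_0:=0,\qquad p_1:=w_1,\qquad p_2:=w_1+w_2,\qquad p_3:=-w_4.\]
The differences $p_0-p_2$ and $p_1-p_3$ have norm at most $6$, and the other four differences have norm $4$. With $\sigma:=\lambda_0+\lambda_2$ we get
\begin{align*}
\sum_i\lambda_i|z-p_i|^2=\sum_{i<j}\lambda_i\lambda_j|p_i-p_j|^2&\le4\sigma(1-\sigma)+\frac32\bigl(\sigma^2+(1-\sigma)^2\bigr)\\
&=\frac32+\sigma(1-\sigma)\le\frac74.
\end{align*}
Hence $|z-p_i|^2\le\frac74<2$ for some $i$.
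\end{proof}

The following table collects the results for $N\le25$. A dash means that no perfect metal exists by Proposition~\ref{lower}. A check mark indicates a case constructed in this paper but not in \cite{PMN}, and a question mark a case which we have not decided.

\begin{center}
\begin{tabular}{l*{11}{c}}
\toprule
$N$&$\le10$&$11,12$&$13$--$15$&$16$&$17$&$18$&$19$&$20$--$22$&$23$&$24$&$25$\\\midrule
fermions&--&?&?&\checkmark&?&\checkmark&?&\checkmark&\cite{PMN}&\cite{PMN}&\checkmark\\
bosons&--&--&?&\checkmark&?&?&?&\checkmark&\checkmark&\cite{PMN}&?\\\bottomrule
\end{tabular}
\end{center}

\end{document}
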